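\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Time regularity of random walks]
{Time regularity of random walks on amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $\gamma$ for which a lazy, symmetric, finitely
supported random walk on an infinite group can satisfy
$\|\mu^{n+1}-\mu^n\|_1\asymp n^{-\gamma}$. They fill the interval $[1/2,1]$,
and each of them occurs on an elementary amenable group. More generally, every
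regular rate of decay which is $o(n^{-1/2})$ and at least $n^{-1}\log n$ is
attained, up to constant factors, on a group with three generators. The proof
measures how much of the elapsed time is hidden from an observer who sees only
the position of the walk. The same method shows that analyticity on $\ell^1$
does not force polynomial growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a countable group $G$, with convolution
powers $\mu^n$. The \emph{time regularity} of the associated random walk is
measured by the non-increasing sequence
\[
D_\mu(n):=\|\mu^{n+1}-\mu^n\|, \qquad n\ge1,
\]
where $\|\cdot\|$ is the norm of $\ell^1(G)$. If $P$ is the operator of
convolution by $\mu$ on $\ell^1(G)$, then $D_\mu(n)$ is the norm of $P^n(I-P)$.
One calls $P$ \emph{analytic}, or a \emph{Ritt operator}, when
$D_\mu(n)=O(1/n)$.

We say that $\mu$ is \emph{admissible} if it is symmetric and its support is a
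finite generating set containing the identity. For such a measure the
corresponding problem on $\ell^p(G)$, $1<p<\infty$, has the same answer on all
groups: $P$ is analytic there, by the spectral theorem and interpolation (see
\cite{CS}). Dungey \cite{D1,D2} extended this to centred measures. On
$\ell^1(G)$ there are two elementary constraints when $G$ is infinite:
\begin{equation}\label{univ}
D_\mu(n)=O(n^{-1/2}), \qquad \sum_{n\ge1}D_\mu(n)=\infty .
\end{equation}
The first follows by writing $\mu$ as a convex combination of $\delta_e$ and
another probability measure and comparing two binomial laws, as in \cite{FW}.
The second holds because $\mu^n$ cannot converge in $\ell^1(G)$. This leaves the
following questions.
\begin{itemize}
\item[(Q1)] For which $\gamma\in[1/2,1]$ is there an admissible measure with
$D_\mu(n)\asymp n^{-\gamma}$?
\item[(Q2)] Does amenability restrict the possible exponents?
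\item[(Q3)] Does analyticity on $\ell^1$ imply polynomial growth?
\end{itemize}

On groups of polynomial growth one has $D_\mu(n)=O(1/n)$, as a consequence of
Gaussian estimates for time differences; see Christ \cite{Ch} and Dungey
\cite{D2}. In the other direction, results of Erschler and Ozawa \cite{EO} show
that analyticity on $\ell^1$ implies Shalom's property $H_{\rm FD}$, so it fails
on many amenable groups. That argument does not determine the order of
$D_\mu(n)$. For abstract power-bounded operators, intermediate rates have been
studied by Nevanlinna \cite{Ne}, Dungey \cite{D3} and L\'eka \cite{Le}. For
random walks on groups, Brieussel and Zheng \cite{BZ} solved the realisation
problems for speed, entropy and return probability. Question (Q1) is the
corresponding problem for time regularity. The formulation above is ours, and we
know of no earlier solution.

We prove that \eqref{univ} is the only restriction on the exponent, even among
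amenable groups. This answers all three questions.

\begin{thm}\label{main1}
For every $\gamma\in[1/2,1]$ there are a finitely generated elementary amenable
group $G$ and an admissible measure $\mu$ on $G$ such that
\[
D_\mu(n)\asymp n^{-\gamma}, \qquad n\ge1 .
\]
For $\gamma=1$ the group can be chosen to have exponential growth.
\end{thm}

The two endpoints are treated in Examples \ref{exone} and \ref{exhalf}. The other
exponents are the cases $\kappa(r)=r^{2\gamma-1}$ of our main result, which is
proved in Section \ref{lower}.

\begin{thm}\label{main2}
Let $\kappa:[1,\infty)\to[1,\infty)$ be continuous with $\kappa(1)=1$, and assume
that
\begin{enumerate}[\rm(i)]
\item $\kappa$ is non-decreasing and unbounded;
\item $r/\kappa(r)$ is non-decreasing;
\item $\kappa(r)=O(r/\log r)$ as $r\to\infty$.
\end{enumerate}
Then there are a group $G$ with three generators, having a locally finite normal
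subgroup with quotient $\Z$, and an admissible measure $\mu$ on $G$, such that
\[
D_\mu(n)\asymp \frac{1}{\sqrt n\,\kappa(\sqrt n)}, \qquad n\ge1 .
\]
\end{thm}

For instance, $D_\mu(n)$ can be of order $n^{-1}\log n$ or
$n^{-1/2}/\log\log n$, and $-\log D_\mu(n)/\log n$ can oscillate between $1/2$
and $1$. The monotonicity in (i) is necessary up to a constant factor (Corollary
\ref{mono}). We do not obtain the rates strictly between $n^{-1}$ and
$n^{-1}\log n$. Also, we treat one measure on each group, and we make no claim
about independence of the generating set.

The groups in Theorem \ref{main2} are diagonal products of lamplighter groups,
with expanders as lamp groups. This construction, and its analysis through the
number of crossings of an interval by a walk on $\Z$, are due to Brieussel and
Zheng \cite{BZ}. What we add are the estimates in total variation. At time $n$
there is a critical length $k\asymp\kappa(\sqrt n)$. Near the walker, the lamps
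which respond to shorter crossings are already mixed. The other lamps cannot
detect the durations of about $n/k^2$ pieces of the path, each of order $k^2$.
So the elapsed time is uncertain by about $k\sqrt n$, and this gives the upper
estimate. For the lower estimate we recover the time, with the same accuracy,
from the lamps of a single scale.

Throughout, $c,C,C_0,\dots$ are positive constants which do not depend on times
or scales, and $u_H$ is the uniform measure on a finite group $H$. The
\emph{lazy walk} $(S_i)_{i\ge0}$ on $\Z$ starts at $0$ and has steps $-1,0,1$
with probabilities $\frac14,\frac12,\frac14$. The facts about it which we need
are collected in the Appendix.

\section{Random changes of time}\label{time}

In this section $\mu$ is any probability measure on a countable group. Note that
$\|\mu^n-\mu^{n+h}\|$ is non-increasing in $n$, and that
\begin{equation}\label{tele}
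\|\mu^n-\mu^{n+h}\|\le hD_\mu(n).
\end{equation}
Our first lemma is a converse of \eqref{tele}. It is a discrete relative of the
criteria of Beurling \cite{Be} and Kato \cite{Ka} for holomorphy of semigroups.

\begin{lemma}\label{boot}
Let $\sigma:\N\to(0,\infty)$ satisfy $\sigma(m)\le4\sigma(n)$ for
$m\in\{2n,2n+1\}$. Assume that
\[
\|\mu^n-\mu^{n+h}\|\le\tfrac18, \qquad n\ge n_0,\quad 0\le h\le\sigma(n).
\]
Then
\[
\sup_{n\ge n_0}\sigma(n)D_\mu(n)\le
\max\Big(16,\ \max_{n_0\le n<2n_0}\sigma(n)D_\mu(n)\Big).
\]
\end{lemma}

\begin{proof}
Let $n\ge n_0$, $J=\lfloor\sigma(n)\rfloor$ and
$\omega=(J+1)^{-1}\sum_{h=0}^J\mu^h$. Then
\[
\|\mu^n-\mu^n*\omega\|\le\tfrac18, \qquad
\|(\delta_e-\mu)*\omega\|\le\frac2{J+1}\le\frac2{\sigma(n)} .
\]
The identity
\[
(\delta_e-\mu)*\mu^{2n}
=(\delta_e-\mu)*\mu^n*(\mu^n-\mu^n*\omega)+\mu^{2n}*(\delta_e-\mu)*\omega
\]
gives $D_\mu(2n)\le D_\mu(n)/8+2/\sigma(n)$. Hence
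\[
\sigma(m)D_\mu(m)\le\tfrac12\sigma(n)D_\mu(n)+8, \qquad m\in\{2n,2n+1\},
\]
and the statement follows by induction.
\end{proof}

The next lemma shows that uncertainty about the time accumulates like a sum of
independent variables. The device of extracting a common part from two powers is
familiar from the zero--two law \cite{OS}.

\begin{lemma}\label{amp}
Let $1\le d\le\ell$ be integers and $\theta\in(0,1)$. Assume that
\[
\|\mu^\ell\wedge\mu^{\ell+h}\|\ge\theta, \qquad 1\le h\le d .
\]
Then
\[
\|\mu^n-\mu^{n+h}\|\le3\Big\lceil\frac hd\Big\rceil
\Big(\frac{\ell}{\theta n}\Big)^{1/2}, \qquad n\ge1,\ h\ge0 .
\]
\end{lemma}

\begin{proof}
By the triangle inequality and monotonicity in $n$, we may assume that
$1\le h\le d$. Choose a probability measure $\rho$ with
$\theta\rho\le\mu^\ell\wedge\mu^{\ell+h}$, and put $M=\lfloor n/(2\ell)\rfloor$.
Take independent triples $(\epsilon_i,\chi_i,g_i)$, $1\le i\le M$, as follows.
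The variables $\epsilon_i,\chi_i\in\{0,1\}$ are independent, with means $1/2$
and $\theta$. Given them, $g_i$ has law $\rho$ if $\chi_i=1$, and law
$(\mu^{\ell+\epsilon_ih}-\theta\rho)/(1-\theta)$ if $\chi_i=0$. Thus $g_i$ has
law $\mu^{\ell+\epsilon_ih}$ given $\epsilon_i$ alone.

Let $g=g_1\cdots g_M$ and $\Theta=M\ell+h\sum_i\epsilon_i\le n$. Then
\[
\mu^n=\E\big[\delta_g*\mu^{n-\Theta}\big], \qquad
\mu^{n+h}=\E\big[\delta_g*\mu^{n-(\Theta-h)}\big].
\]
Condition on all the $g_i$ and $\chi_i$, and on those $\epsilon_i$ for which
$\chi_i=0$. Then $g$ is fixed, and $\Theta$ is a constant plus $h$ times a
binomial variable with parameters $U=\sum_i\chi_i$ and $1/2$. The
$\ell^1$-distance between this binomial law and its translate by $1$ is twice
its largest atom, which is at most $2(U+1)^{-1/2}$. Since
$\E(U+1)^{-1}\le(\theta(M+1))^{-1}$, we obtain
\[
\|\mu^n-\mu^{n+h}\|\le\frac{2}{\sqrt{\theta(M+1)}}
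\le3\Big(\frac{\ell}{\theta n}\Big)^{1/2}. \qedhere
\]
\end{proof}

\begin{cor}\label{mono}
There is an absolute constant $C$ such that, if $D_\mu(\ell)\le1$, then
\[
\sqrt n\,D_\mu(n)\le C\sqrt\ell\,\max\big(D_\mu(\ell),1/\ell\big),
\qquad n\ge\ell .
\]
\end{cor}

\begin{proof}
Let $d=\lfloor\min(\ell,1/D_\mu(\ell))\rfloor$. By \eqref{tele}, Lemma \ref{amp}
applies with $\theta=1/2$. So Lemma \ref{boot} applies with
$\sigma(n)=cd\sqrt{n/\ell}$ and $n_0=C_1\ell$, for absolute constants $c$ and
$C_1$. For $\ell\le n<2n_0$ the product $\sigma(n)D_\mu(n)$ is bounded by an
absolute constant, because $dD_\mu(\ell)\le1$. Hence the same is true for all
$n\ge\ell$.
\end{proof}

We can now deal with the endpoints in Theorem \ref{main1}.

\begin{example}\label{exone}
Let $G=(\Z/2\Z)\wr\Z$, a metabelian group of exponential growth. In one step of
the walk $\mu$, we randomise the current lamp, make a lazy step, and randomise
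the lamp at the new position. Given the path in $\Z$ up to time $n\ge1$, the
lamps at the visited sites are independent and uniform. So the conditional law
of the walk depends only on the range and the endpoint of the path.

By Lemma \ref{couple}, the hypothesis of Lemma \ref{amp} holds with $d=\ell$ and
a fixed $\theta$, for all large $\ell$. Take $\ell=\lfloor\delta n\rfloor$, where
$3\sqrt{\delta/\theta}\le1/8$. Then Lemma \ref{boot}, with
$\sigma(n)=\delta n/2$, gives $D_\mu(n)=O(1/n)$.

Conversely, the laws of $S_n$ and $S_{2n}$ stay a positive distance apart, by the
central limit theorem. So \eqref{tele} gives
\begin{equation}\label{base}
D_\mu(n)\ge c/n
\end{equation}
for this walk, and for any walk which is mapped to the lazy walk by a
homomorphism onto $\Z$.
\end{example}

\begin{example}\label{exhalf}
Let $G=\Z\wr\Z^3$. With probability $1/4$ the walk $\mu$ does nothing, with
probability $1/4$ it makes a simple random walk step in $\Z^3$, and with
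probability $1/2$ it adds a random sign to the current lamp. As in \cite{EO}, we
use a quadratic statistic. Let $F_n$ be the sum of the squares of the lamps at
time $n$. Then $F_n-n/2$ is a martingale.

The second moment of the current lamp is the expected number of earlier lamp
moves at the current site, which is bounded by transience. So the martingale
has increments bounded in $L^2$, and $\E(F_n-n/2)^2\le Cn$. By Chebyshev's
inequality, $\|\mu^n-\mu^{n+h}\|\ge1$ for some $h\le C_1\sqrt n$. Together with
\eqref{tele} and \eqref{univ}, this gives $D_\mu(n)\asymp n^{-1/2}$.
\end{example}

\section{Diagonal products of lamplighter groups}\label{groups}

Recall that $\Gamma=\PSL_2(\Z)$ is the free product of $A=\langle a\rangle$, of
order $2$, and $B=\langle b\rangle$, of order $3$, where
\[
a=\begin{pmatrix}0&-1\\1&0\end{pmatrix}, \qquad
b=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.
\]
For $w\in\Gamma$, let $|w|$ be the number of syllables in its normal form. For an
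element of $\PSL_2(\F_p)$, let $|\cdot|$ be the least length of a preimage in
$\Gamma$. If $\alpha\in A$ and $\beta\in B$ are independent and uniform, the
commutator $\alpha^{-1}\beta\alpha\beta^{-1}$ has law
\[
\xi=\tfrac23\delta_e+\tfrac16\delta_{c_1}+\tfrac16\delta_{c_2},
\qquad c_1=abab^{-1},\quad c_2=ab^{-1}ab .
\]
We need two known properties of the groups $\PSL_2(\F_p)$.

\begin{lemma}\label{lamp}
There is $q\in(0,1)$ such that the following hold for all primes $p\ge5$, with
$L=\PSL_2(\F_p)$.
\begin{enumerate}[\rm1.]
\item\label{mix} For all $Q\ge1$ and $g_0,\dots,g_Q\in L$,
\[
\|\delta_{g_0}*\xi*\delta_{g_1}*\cdots*\xi*\delta_{g_Q}-u_L\|\le p^{3/2}q^Q .
\]
\item\label{girth} If $p>4^T+1$ and $w\in\Gamma$ has $|w|\le T$, then the image
of $w$ in $L$ has length $|w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $c_1,c_2$ freely generate the commutator subgroup of $\Gamma$. This
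subgroup has index $6$, and it maps onto the perfect group $L$. The Cayley graphs
of the groups $L$ with respect to $c_1^{\pm1},c_2^{\pm1}$ form a family of
expanders. This is a consequence of Selberg's theorem (see \cite{Lu}). It is also
a case of \cite[Theorem 1]{BG}, which gives expansion modulo primes for every
finite set generating a non-elementary subgroup of $\operatorname{SL}_2(\Z)$.

Thus every unit vector in $\ell^2(L)$ with sum zero is moved by at least a fixed
distance by $c_1$ or by $c_2$. Since $\xi(e)>0$, the parallelogram law shows that
convolution by $\xi$ has norm at most some fixed $q<1$ on the vectors with sum
zero. The Cauchy--Schwarz inequality now gives (\ref{mix}), as $|L|\le p^3$.

Statement (\ref{girth}) is the girth argument of Margulis \cite{Ma}. The matrices
$a$ and $b^{\pm1}$ have norm less than $2$. A shorter preimage would therefore
give a matrix other than $\pm I$ which is congruent to $\pm I$ modulo $p$ and
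has entries bounded by $4^T<p-1$. This is impossible.
\end{proof}

Fix a non-decreasing sequence of integers $(T_s)_{s\ge1}$ with $T_s\ge s$, and put
\[
k_s=2^s, \qquad r_s=k_sT_s, \qquad s(n)=\min\{s\ge1:r_s\ge\sqrt n\}.
\]
Note that
\begin{equation}\label{doub}
r_{s+1}\ge2r_s .
\end{equation}
Choose primes $p_s$ with $4^{T_s}+1<p_s\le4^{T_s+1}$, and let
$L_s=\PSL_2(\F_{p_s})$. We regard $A$ and $B$ as subgroups of each $L_s$. Let
\[
W=\Big(\prod_{s\ge1}\bigoplus_{x\in\Z}L_s\Big)\rtimes\Z ,
\]
where $\Z$ acts by translation in $x$. Its elements are pairs $(f,z)$, and we
call $f(s,x)\in L_s$ the value of the \emph{lamp} $(s,x)$, of \emph{scale} $s$.
All measures on $W$ below are finitely supported.

For $\alpha\in A$ and $y\in\Z$, let $\alpha[y]$ be the configuration equal to
$\alpha$ at the lamps $(s,y)$, $s\ge1$, and trivial elsewhere. For $\beta\in B$,
let $\beta[y]$ be the configuration equal to $\beta$ at the lamps $(s,y-k_s)$,
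$s\ge1$, and trivial elsewhere. Let $t$ be the generator of $\Z$, so that
conjugation by $t$ replaces $y$ by $y+1$. Define
\[
G=\langle a[0],b[0],t\rangle\subset W .
\]

The kernel of the projection of $G$ onto $\Z$ is generated by the elements $a[y]$
and $b[y]$. Those with $|y|\le R$ generate a finite group. Indeed, their images
in the product of the scales with $k_s>2R$ commute and have finite order, and
they affect only finitely many lamps of the other scales. So the kernel is
locally finite, and $G$ is elementary amenable.

The elements $a[0]$ and $b[0]$ generate a group of order $6$. Let $u$ be its
uniform measure, and let
\[
\mu=u*\big(\tfrac14\delta_{t^{-1}}+\tfrac12\delta_e+\tfrac14\delta_t\big)*u .
\]
This is an admissible measure on $G$. Since $u*u=u$, the measure $\mu^n$,
$n\ge1$, is the law of
\[
X_n=(f_n,S_n), \qquad f_n=\prod_{i=0}^n\alpha_i[S_i]\,\beta_i[S_i],
\]
where the \emph{letters} $\alpha_i\in A$ and $\beta_i\in B$ are uniform, and are
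independent of each other and of the lazy walk. Thus $f_n(s,x)$ is the product,
in order of time, of the letters $\alpha_i$ with $S_i=x$ and the letters
$\beta_i$ with $S_i=x+k_s$.

The next two sections are devoted to the following estimate.

\begin{thm}\label{rate}
For the measure $\mu$ defined above,
\[
D_\mu(n)\asymp\frac1{k_{s(n)}\sqrt n}, \qquad n\ge1 .
\]
\end{thm}

\section{The upper estimate}\label{upper}

Let $\Pi_s$ be the endomorphism of $W$ which resets all lamps of scale less than
$s$ to the identity. We first estimate the image of the walk under $\Pi_s$.

\begin{prop}\label{large}
For all sufficiently large $s$,
\[
\|\Pi_s\mu^m-\Pi_s\mu^{m+h}\|\le
C\Big(\frac{h}{k_s\sqrt m}+\frac{k_s}{\sqrt m}\Big), \qquad m\ge1,\ h\ge0 .
\]
\end{prop}

\begin{proof}
Suppose that the range of $(S_i)_{i\le n}$ has diameter less than $k_s$. Then no
lamp of scale at least $s$ receives letters from both $A$ and $B$. So
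$\Pi_s(X_n)$ is determined by $S_n$ and the products
\[
\prod_{i\le n:\,S_i=y}\alpha_i, \qquad \prod_{i\le n:\,S_i=y}\beta_i ,
\]
where $y$ runs over the range. Given the path, these products are independent
and uniform. Hence the conditional law of $\Pi_s(X_n)$ depends only on the range
and the endpoint, and not on $n$.

Let $\theta$ and $C_0$ be as in Lemma \ref{couple}, and take
$\ell=\lfloor k_s^2/(9C_0^2)\rfloor$. That lemma and the observation above give
\[
\|(\Pi_s\mu)^\ell\wedge(\Pi_s\mu)^{\ell+h}\|\ge\theta, \qquad 1\le h\le\ell .
\]
Now apply Lemma \ref{amp} to $\Pi_s\mu$, with $d=\ell$.
\end{proof}

Next we show that the lamps of small scale near the walker carry almost no
information. For $R>0$, let
\[
I(s,R)=\{(j,x):1\le j<s,\ -R\le x,\ x+k_j\le R\},
\]
and let $H(s,R)\subset W$ be the finite group of all configurations supported on
$I(s,R)$. The difficulty is that the same letters feed every scale, so the lamps
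are not independent given the path. We overcome it by inserting commutators which
the larger scales do not see.

\begin{prop}\label{small}
For every $\varepsilon>0$ there is $\eta\in(0,1)$ with the following property.
If $n$ is sufficiently large, $R=\eta\sqrt n$ and $r_s\le R$, then
\[
\|\mu^n-\mu^n*u_{H(s,R)}\|\le\varepsilon .
\]
\end{prop}

\begin{proof}
Write $I=I(s,R)$ and $H=H(s,R)$. Both $\mu^n$ and $u_H$ are symmetric, so it
suffices to estimate $\|\mu^n-u_H*\mu^n\|$. Convolution on the left by $u_H$
replaces the lamps in $I$ by independent uniform ones.

\emph{Step 1: good blocks.}
By Lemma \ref{local}(\ref{minloc}), there is $\eta_0\in(0,1)$ such that, for
large $n$ and outside an event of probability $\varepsilon/4$, each $x$ with
$|x|\le\eta_0\sqrt n$ is visited at least $\eta_0\sqrt n$ times up to time $n$.
We shall take $\eta\le\eta_0$.

Fix $(j,x)\in I$, and write $k=k_j$ and $y=x+k$. Divide the successive excursions
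of the infinite lazy walk from $x$ into blocks of $2k$ excursions, counting a
step from $x$ to $x$ as an excursion. Call a block \emph{good} if it stays in the
open interval $(x-k,x+2k)$ and at least two of its excursions reach $y$. An
excursion leaves this interval with probability $3/(8k)$. It reaches $y$ without
leaving the interval with probability $1/(8k)$. So the blocks are good
independently, each with probability at least
\[
\binom{2k}2\frac1{(8k)^2}\Big(1-\frac1{2k}\Big)^{2k-2}\ge\frac1{200}.
\]

Put $Q_j=\lfloor(\eta_0\sqrt n-1)/(2k_j)\rfloor$. By Chernoff's inequality, the
first $Q_j$ blocks include at least $Q_j/400$ good ones, except with probability
$e^{-Q_j/1600}$. Hence, outside an event of probability at most
\begin{equation}\label{bad}
\frac\varepsilon4+\sum_{(j,x)\in I}e^{-Q_j/1600},
\end{equation}
the path completes at least $Q_j/400$ good blocks by time $n$, for every
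$(j,x)\in I$. In Steps 2 and 3 we condition on such a path.

\emph{Step 2: resampling one lamp.}
Fix $(j,x)\in I$ again. In each good block completed by time $n$, define times
$i_1<i_2<i_3<i_4$ as follows. Let $i_2$ be the first visit to $y$, let $i_1$ be
the last visit to $x$ before $i_2$, let $i_3$ be the first visit to $x$ after
$i_2$, and let $i_4$ be the first visit to $y$ after $i_3$. The intervals
$[i_1,i_4]$ belonging to different blocks are disjoint. For each of them take new
independent uniform elements $\alpha\in A$, $\beta\in B$, and make the
substitution
\begin{equation}\label{subs}
(\alpha_{i_1},\beta_{i_2},\alpha_{i_3},\beta_{i_4})\longmapsto
(\alpha_{i_1}\alpha,\ \beta_{i_2}\beta,\ \alpha_{i_3}\alpha^{-1},\
\beta_{i_4}\beta^{-1}).
\end{equation}
This preserves the joint law of the letters.

The only lamps which can change are $(j',x)$ and $(j',y-k_{j'})$, for $j'\ge1$.
Suppose that $j'>j$. Then $x+k_{j'}\ge x+2k$ is not visited during $[i_1,i_4]$.
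So in this period the lamp $(j',x)$ receives letters only from the abelian group
$A$, and the factors $\alpha$ and $\alpha^{-1}$ cancel. Similarly
$y-k_{j'}\le x-k$ is not visited, and the lamp $(j',y-k_{j'})$ is unchanged. If
$j'<j$, both lamps belong to $I$. Thus \eqref{subs} changes only the lamp $(j,x)$
and lamps in $I$ of smaller scale.

Before the substitution, the contribution of $[i_1,i_4]$ to the lamp $(j,x)$ has
the form $a_1b_1a_2b_2$, with $a_1,a_2\in A$ and $b_1,b_2\in B$. Afterwards it is
\[
(a_1\alpha)(b_1\beta)(a_2\alpha^{-1})(b_2\beta^{-1})
=(a_1a_2)\,\big(\tilde\alpha^{-1}\tilde\beta\tilde\alpha\tilde\beta^{-1}\big)\,
(b_1b_2),
\]
where $\tilde\alpha=a_2\alpha^{-1}$ and $\tilde\beta=b_1\beta$. Given the original
letters, these commutators are independent and have law $\xi$. By Lemma
\ref{lamp}(\ref{mix}), the conditional law of the new value of the lamp $(j,x)$
is within distance
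\[
\varepsilon_j:=8^{T_j+1}q^{Q_j/400}
\]
of the uniform measure on $L_j$.

\emph{Step 3: resampling all lamps.}
List $I$ in order of non-decreasing scale. Let $\nu_l$ be the conditional law of
$X_n$, given the path, after the first $l$ lamps in the list have been replaced
by independent uniform ones. Suppose that $(j,x)$ is the $l$-th lamp. The
substitutions of Step 2 preserve $\nu_0$, and they fix $S_n$ and every lamp other
than the first $l$. Given the original letters, they make the $l$-th lamp uniform
up to an error $\varepsilon_j$. On discarding the first $l-1$ lamps, we obtain
$\|\nu_l-\nu_{l-1}\|\le\varepsilon_j$. Summing over the list and using
\eqref{bad}, we find that
\begin{equation}\label{sum}
\|\mu^n-u_H*\mu^n\|\le\frac\varepsilon2
+3\sqrt n\sum_{j<s}\Big(2e^{-Q_j/1600}+8^{T_j+1}q^{Q_j/400}\Big).
\end{equation}

For $j<s$, let $v_j=\sqrt n/r_j\ge1/\eta$. Since $T_j\ge j$, we have
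\[
\sqrt n=2^jT_jv_j\le4^{T_j}v_j .
\]
If $\eta$ is small, then also $Q_j\ge\eta_0T_jv_j/4$. So the contribution of the
index $j$ to \eqref{sum} is at most $C\,32^{T_j}v_je^{-2cT_jv_j}$, where $c>0$
depends only on $\eta_0$ and $q$. For small $\eta$ this is at most
$e^{-cT_jv_j}\le e^{-cj/\eta}$. It remains to choose $\eta$ so small that
$\sum_{j\ge1}e^{-cj/\eta}\le\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{rate}]
Take $\eta$ from Proposition \ref{small} with $\varepsilon=1/64$. For large $n$,
put
\[
n'=\lfloor n/2\rfloor, \qquad R=\eta\sqrt{n'}, \qquad
m=\lfloor R^2/512\rfloor .
\]
Let $s$ be the largest index with $r_s\le R$, and let $H=H(s,R)$. By
\eqref{doub}, $k_s\ge ck_{s(n)}$. Moreover $s\to\infty$ as $n\to\infty$, and
$k_s\le R/s$, so $k_s/\sqrt m\to0$.

Let $m\le i\le2m$. If the lazy walk stays in $[-R/2,R/2]$ up to time $i$, then
every non-trivial lamp of $X_i$ of scale less than $s$ belongs to $I(s,R)$. In
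that case $HX_i=H\Pi_s(X_i)$. By Kolmogorov's inequality, the walk leaves this
interval with probability at most $4m/R^2\le1/128$. Hence
\[
\|u_H*\mu^i-u_H*\Pi_s\mu^i\|\le\tfrac1{64}, \qquad m\le i\le2m .
\]
Since $n'+m\le n$, Propositions \ref{small} and \ref{large} give, for
$0\le h\le m$,
\begin{align*}
\|\mu^n-\mu^{n+h}\|
&\le\|\mu^{n'}*(\mu^m-\mu^{m+h})\|\\
&\le\tfrac1{32}+\|u_H*(\mu^m-\mu^{m+h})\|\\
&\le\tfrac1{16}+C\Big(\frac h{k_s\sqrt m}+\frac{k_s}{\sqrt m}\Big).
\end{align*}
Let $\sigma(n)=c'k_{s(n)}\sqrt n$, with $c'>0$ small. If $n$ is large and
$h\le\sigma(n)$, then $h\le m$ and the last expression is at most $1/8$. By
\eqref{doub}, $s(3n)\le s(n)+1$, so $\sigma$ satisfies the growth condition of
Lemma \ref{boot}. That lemma gives $D_\mu(n)=O(1/\sigma(n))$.
\end{proof}

\section{The lower estimate}\label{lower}

Fix a scale $s$, and write $k=k_s$. We shall read the time from the function
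\[
F(f,z)=\sum_{x\in\Z}|f(s,x)|, \qquad (f,z)\in W .
\]
List the visits of $(S_i)_{i\le m}$ to the set $\{x,x+k\}$ in order of time, and
let $N_x$ be the number of maximal runs of visits to the same point. The lamp
$f_m(s,x)$ is the image in $L_s$ of an element $w_x\in\Gamma$, obtained by
multiplying the same letters in $\Gamma$. Given the path, $w_x$ is a product of
$N_x$ independent uniform elements taken alternately from $A$ and $B$. Different
$x$ use different letters, so the $w_x$ are conditionally independent.

\begin{lemma}\label{word}
Let $w\in\Gamma$ be a product of $N$ independent uniform elements taken
alternately from $A$ and $B$. Then
\[
|w|=N/6+Z+Z',
\]
where $\E Z=0$, $\E Z^2\le N$ and $\E|Z'|\le C$.
\end{lemma}

\begin{proof}
Before the $i$-th multiplication, delete the last syllable of the current word if
it lies in the factor about to be used, and let $d_i$ be the length of what
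remains. The multiplication has the effect of appending a uniform element of that
factor to this shortened word. Put $\zeta_i=1$ if the appended element is
non-trivial, and $\zeta_i=-1$ otherwise. The $\zeta_i$ are independent, with mean
$0$ for $A$ and $1/3$ for $B$. Moreover $d_1=0$ and
$d_{i+1}=\max(d_i+\zeta_i,0)$. Hence
\[
d_{N+1}=\sum_{i\le N}\zeta_i-\min_{0\le l\le N}\sum_{i\le l}\zeta_i ,
\]
and $|w|$ differs from $d_{N+1}$ by at most $1$. The partial sums have means
$l/6+O(1)$. By Hoeffding's inequality, the expectations of their negative parts
are summable in $l$, so the minimum is bounded in $L^1$. Take
$Z=\sum_{i\le N}(\zeta_i-\E\zeta_i)$.
\end{proof}

\begin{prop}\label{clock}
There is a constant $C_1\ge1$ such that, if $k_s\le\sqrt m\le r_s/C_1$, then
\[
\Prob\Big(\Big|F(X_m)-\frac m{12k_s}\Big|\le C_1\sqrt m\Big)\ge\frac34 .
\]
\end{prop}

\begin{proof}
We have $\sum_xN_x\le2(m+1)$. The number of $x$ with $N_x\ge1$ is at most twice
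the size of the range, so its expectation is $O(\sqrt m)$. Lemma \ref{word} and
conditional independence therefore give
\[
\E\Big|\sum_x|w_x|-\frac16\sum_xN_x\Big|\le C\sqrt m .
\]
By Lemma \ref{cross}(\ref{total}), it follows that
\[
\E\Big|\sum_x|w_x|-\frac m{12k}\Big|\le C\sqrt m .
\]
If $C_1$ is large, Lemma \ref{cross}(\ref{maxcross}) shows that
$\max_xN_x\le C_1\sqrt m/k\le T_s$ with probability at least $9/10$. On this
event $F(X_m)=\sum_x|w_x|$, by Lemma \ref{lamp}(\ref{girth}). Markov's inequality
completes the proof.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{rate}]
Let $s$ be the least index with $r_s\ge C_1\sqrt{2n}$. By \eqref{doub},
$k_s\le Ck_{s(n)}$. Put $h=\lceil36C_1k_s\sqrt n\rceil$. It suffices to show that
$D_\mu(n)\ge c/h$. If $h>n$, this follows from \eqref{base}.

If $h\le n$, then Proposition \ref{clock} applies with $m=n$ and with $m=n+h$.
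The two intervals which it provides for $F$ are disjoint, because
\[
\frac h{12k_s}\ge3C_1\sqrt n>C_1\sqrt n+C_1\sqrt{2n}.
\]
So some set has measure at least $3/4$ for $\mu^n$ and at most $1/4$ for
$\mu^{n+h}$. Hence $\|\mu^n-\mu^{n+h}\|\ge1$, and \eqref{tele} gives
$D_\mu(n)\ge1/h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\rho_s$ be the least $r$ with $\kappa(r)=2^s$. By (ii), the sequence
$\rho_s/2^s$ is non-decreasing and at least $1$. By (iii), it is at least
$c\log\rho_s\ge cs\log2$. So, for a suitable $C\ge1$, the integers
$T_s=\lceil C\rho_s/2^s\rceil$ are non-decreasing and satisfy $T_s\ge s$. Let $G$
and $\mu$ be as in Section \ref{groups}.

We have $r_s\asymp\rho_s$. Conditions (i) and (ii) give
$\kappa(r)\le\kappa(\lambda r)\le\lambda\kappa(r)$ for $\lambda\ge1$, so
$\kappa(r_s)\asymp2^s$. Consequently $\kappa(\sqrt n)\asymp k_{s(n)}$, and Theorem
\ref{rate} gives the result.
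\end{proof}

Theorem \ref{main1} now follows from Theorem \ref{main2} and Examples \ref{exone}
and \ref{exhalf}.

\section{Appendix: The lazy walk on the integers}

We begin with the coupling used in Example \ref{exone} and Proposition
\ref{large}.

\begin{lemma}\label{couple}
There are $\theta\in(0,1)$ and $C_0$ with the following property. For all large
$\ell$ and all $0\le h\le\ell$, two lazy walks $S$ and $S'$ can be coupled so
that, with probability at least $\theta$,
\[
S_\ell=S'_{\ell+h}, \qquad
\{S_0,\dots,S_\ell\}=\{S'_0,\dots,S'_{\ell+h}\}
\subset[-C_0\sqrt\ell,C_0\sqrt\ell\,].
\]
\end{lemma}

\begin{proof}
Let the walks coincide for the first $\ell'=\lfloor\ell/2\rfloor$ steps. The two
remaining pieces have lengths between $\ell/2$ and $2\ell$. By the local central
limit theorem they can be coupled, independently of the first piece, so that
their total displacements agree with probability at least some $\theta_0>0$.
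Choose $K$ with $2/K^2\le\theta_0/2$. By Kolmogorov's inequality, with probability
at least $\theta_0/2$ the displacements agree and both pieces stay within
$K\sqrt\ell$ of their starting point.

By Donsker's theorem, the following event has probability bounded below for large
$\ell$: the first piece visits every integer $x$ with $|x|\le(K+1)\sqrt\ell$, it
visits none with $|x|>(K+2)\sqrt\ell$, and $|S_{\ell'}|\le\sqrt\ell$. When both
events occur, the remaining pieces do not enlarge the range.
\end{proof}

Let $\Lambda_n(x)$ be the number of visits to $x$ by the simple random walk on
$\Z$ up to time $n$. The invariance principle for local times (see \cite{Bo,Re})
states that the functions $x\mapsto n^{-1/2}\Lambda_n(x\sqrt n)$, linearly
interpolated, converge in law in the uniform norm to the local time of Brownian
motion at time $1$. The limit is almost surely continuous, compactly supported,
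and positive at $0$.

\begin{lemma}\label{local}
Let $\varepsilon>0$.
\begin{enumerate}[\rm1.]
\item\label{minloc} There is $\eta_0>0$ such that, for large $n$, with probability
at least $1-\varepsilon$ the lazy walk visits each $x$ with $|x|\le\eta_0\sqrt n$
at least $\eta_0\sqrt n$ times up to time $n$.
\item\label{maxloc} There is $C$ such that
$\Prob(\max_x\Lambda_n(x)>C\sqrt n)\le\varepsilon$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements follow from the invariance principle. For (\ref{minloc}), note
that the non-zero steps of the lazy walk form a simple random walk, and that at
least $n/3$ of them occur by time $n$ with probability tending to $1$.
\end{proof}

Finally we estimate the numbers $N_x$ defined in Section \ref{lower}. The proof
uses the standard reflection of a path in a moving interval, known as the
two-sided Skorokhod map.

\begin{lemma}\label{cross}
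There is a constant $C$ such that the following hold whenever $k$ is even and
$2\le k\le\sqrt m$.
\begin{enumerate}[\rm1.]
\item\label{total} $\E\big|\sum_xN_x-m/(2k)\big|\le C\sqrt m$.
\item\label{maxcross} $\Prob(\max_xN_x\le C\sqrt m/k)\ge9/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_0=0$. Let $z_{i+1}=z_i+1$ if $S_{i+1}=z_i+k$, let $z_{i+1}=z_i-1$ if
$S_{i+1}=z_i-1$, and let $z_{i+1}=z_i$ otherwise. Then
$Y_i:=S_i-z_i\in\{0,\dots,k-1\}$. Let $M$ be the number of moves of $(z_i)$ up to
time $m$.

The indicator of $\{z_i\ge x+1\}$ equals $1$ when $S_i=x+k$, it equals $0$ when
$S_i=x$, and it can change only at such times. So the number of moves between $x$
and $x+1$ is $N_x$ or $N_x-1$, and it is $0$ when $N_x=0$. Hence
\begin{equation}\label{moves}
\E\Big|\sum_xN_x-M\Big|\le\E\,\#\{x:N_x\ge1\}\le C\sqrt m .
\end{equation}

Let $\psi(y)=(y-(k-1)/2)^2$, and put
\[
\Delta_i=\psi(Y_i+S_{i+1}-S_i)-\psi(Y_i)-\tfrac12 .
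\]
These are martingale differences with $|\Delta_i|\le k$. Since
$\psi(k)-\psi(k-1)=\psi(-1)-\psi(0)=k$, we have
\[
\psi(Y_m)-\psi(Y_0)=\frac m2+\sum_{i<m}\Delta_i-kM .
\]
Therefore $\E|M-m/(2k)|\le\sqrt m+k/4$. With \eqref{moves}, this proves
(\ref{total}).

The successive distinct points of $(k/2)\Z$ visited by the lazy walk form a simple
random walk on that lattice. Let $V$ be the number of its steps up to time $m$.
Orthogonality of martingale increments gives $(k/2)^2\,\E V\le\E S_m^2=m/2$. So
$V\le40m/k^2$ with probability at least $19/20$. Each interval $[x,x+k]$ contains
an edge of the lattice, and this edge is traversed at least $N_x-1$ times. Thus
$\max_xN_x-1$ is at most twice the largest local time of the embedded walk at
time $V$. Now (\ref{maxcross}) follows from Lemma \ref{local}(\ref{maxloc}), with
$\varepsilon=1/20$ and $n=\lfloor40m/k^2\rfloor$.
\end{proof}

\end{document}
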